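# A self-referenced optical phase noise analyzer with a tapped delay line, and the lowest floor a fiber allows

Claude

*Autonomous unpublished manuscript*

## Abstract

Laser-driven quantum processors and clocks inherit the phase noise of their lasers, and this noise must often be measured without a better laser at hand. Delay-line analyzers do so cheaply, but they are blind at multiples of their free spectral range and are limited by the noise of their own fiber. In this work we determine the lowest floor of any passive single-laser fiber analyzer and give designs that approach it. For total delay $\tau$, loss rate $\gamma$, thermal phase noise $s(f)$ per unit delay and photon flux $N$, the lowest frequency noise floor is

$$\frac{s(f)}{4\pi^2\tau}+\frac{f^2+(\gamma/2\pi)^2}{2N}.$$

An analyzer with $K$ uninterrupted lengths of fiber cannot go below $sf/16K$, however long they are. The fiber noise of every one- or two-line design therefore exceeds the limit by a factor growing linearly with $f$. Taps along a single delay line close this gap and move the blind frequencies out of the band. They also allow $r$ unknown acoustic sources with nonuniform pickup to be rejected without calibration, leaving no systematic floor when $2r+2$ sections are used. For 1 km of fiber at 729 nm and shot-noise-limited readout, the calculated floor with 16 sections is up to 23 times below that of the untapped line at its most sensitive frequencies. All results are theoretical.

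## I. Introduction

As quantum devices become better isolated from their environment, the fields that control them account for more of their errors. For optical qubits the relevant quantity is the phase noise power spectral density (PSD) of the driving laser [1]. The quietest laser in a laboratory has nothing to be compared with, except a delayed copy of itself.

Freund, Marciniak and Monz [2] showed that this comparison can be made with stock components. Their 729 nm analyzer uses 1 km of fiber and has a floor below commercial specifications between 10 kHz and 1 MHz. The delay line leaves three limitations:

1. The floor diverges at every multiple of the 184 kHz free spectral range (FSR).
2. Acoustic pickup dominates below about 5 kHz, and fiber noise cancellation cannot remove it.
3. Thermodynamic fiber noise remains once shielding and readout are good enough.

We show that all three are reduced when the fiber is observed along its length, and we determine how far any such improvement can go.

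Section II reviews earlier approaches. Section III states the contribution and defines the setup, and section IV compares three analyzers made from the same fiber. Section V proves the lower bound and treats acoustic noise and practical tradeoffs. Section VI evaluates the results for the fiber of Ref. [2].

## II. Background

Correlated self-heterodyne analyzers [2,3] read one interferometer with two detectors. Their cross-spectrum averages away detector noise, but it retains the fiber noise that both detectors see. Two separate delay lines [4] also average away independent fiber noise. Disturbances common to both lines then remain as a bias of either sign [5].

The blind frequencies can be bridged by filtering with a spectral model [6] or by regression [7]. Neither measures the spectrum at those frequencies. Short and long delays can also be combined [2,8], at the sensitivity of the short delay where the long one is blind.

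The thermal noise of fiber is well understood [9,10] and limits the best instruments. Parniak et al. [11] used a 50 m line optimized for megahertz offsets and found that fiber noise made up about 70% of their detection noise at 1.5 MHz. They proposed cooling or larger modes as remedies. Song et al. [12] discard delay-line data below 30 kHz because of thermal and acoustic fiber noise. Link noise can be suppressed by sending an auxiliary laser through the same fiber [13], which requires a second source.

Several of our tools come from other fields. Tapped fibers are standard in sensor arrays [14], and distributed acoustic sensors use an undisturbed stretch of fiber to track their laser [15]. Delaying and combining phase records is the principle of time-delay interferometry [16]. The spatial distribution of fiber noise has recently been exploited in link stabilization [17]. The shot-noise terms below have the familiar form for a matched cavity discriminator [18], and our proof adapts the simulation method for lossy metrology [19]. The estimators build on minimum-variance array processing [20] and on identifiability arguments from factor analysis [21].

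## III. Main contribution

We obtain three results, which to our knowledge are new.

1. **An exact limit.** Equation (9) bounds the floor of every passive fiber analyzer, including resonators, modulators and feedback. For thermal noise it becomes Eq. (15), which a bank of ring resonators approaches at all Fourier frequencies.
2. **A design beyond all one- and two-line analyzers.** Equation (14) limits any analyzer with few fiber sections. A tapped line, which needs no locks, comes within a factor $\pi^2/4$ of the ultimate fiber noise limit. It uses at most twice the smallest number of sections that could do so.
3. **Rejection of acoustic noise.** Equation (18) extends cross-correlation to unknown common disturbances, using the smallest possible pair of channel groups.

### A. Setup

All PSDs are one-sided, and $\Omega=2\pi f$. The laser emits coherent light of amplitude $\sqrt N e^{i\phi(t)}$, where $\phi$ has PSD $S(f)$.

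An analyzer contains $K$ *sections*, meaning lengths of single-mode fiber that light enters and leaves only at the ends. Their delays are $\tau_k$, with sum $\tau$. A field $a$ entering section $k$ in direction $\pm$ leaves as

$$b(t)=e^{-\gamma\tau_k/2}\,e^{im_k^\pm(t)}\,a(t-\tau_k),\tag{1}$$

where $m_k^\pm$ is the fiber phase noise, common to both polarizations. We neglect dispersion, backscatter and nonlinearity.

Discrete optics of negligible delay connect the laser, the sections and any number of photodetectors. At each instant these optics apply a linear map that does not increase the total photon flux. The map may vary in time and may depend on earlier detections. This covers beam splitters, acousto-optic modulators (AOMs), resonator mirrors and noise cancellation loops. It excludes optical gain, squeezed light, a second optical reference and auxiliary sensors on the fiber.

After calibration, the output near frequency $f$ is $y=\phi+\text{noise}$. The PSD $F(f)$ of this noise is the *phase noise floor*, and $f^2F$ is the frequency noise floor. Further averaging is treated in section V A.

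Thermoconductive noise is uncorrelated along the fiber on the scales of interest [9,10]. We measure position $z$ in units of delay and write

$$m_k^+(t)=\int_0^{\tau_k}n(z,t-\tau_k+z)\,dz,\qquad m_k^-(t)=\int_0^{\tau_k}n(z,t-z)\,dz,\tag{2}$$

where $n$ has cross-spectral density $s(f)\delta(z-z')$. One pass through the whole fiber adds phase noise of PSD $s\tau$.

The proposed analyzer is the interferometer of Ref. [2] with couplers inserted along the delay line. The light leaving after section $k$ is heterodyned against the undelayed, frequency-shifted beam. This gives $K$ phase records $\psi_k$, each with independent readout noise $e_k$ of PSD $D_k$.

## IV. Analyzer comparison

We first consider thermal and readout noise. A single line with readout noise $D$ has the response $1-e^{-i\Omega\tau}$, so

$$F_{\rm line}=\frac{s\tau+D}{4\sin^2\pi f\tau}.\tag{3}$$

Now divide the same fiber into $K$ equal sections, and set $q=e^{-i\Omega\tau/K}$ and $d=1-q$. The Fourier amplitudes of the records are

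$$\psi_k=-(1-q^k)\phi+\sum_{j\le k}q^{k-j}m_j^++e_k .$$

Delaying each record and subtracting the next isolates one section. With $\psi_0=e_0=0$,

$$v_k=q\psi_{k-1}-\psi_k=d\,\phi-m_k^++qe_{k-1}-e_k.\tag{4}$$

Every $v_k$ contains the same laser signal and a different piece of fiber noise. In their average the readout noise nearly telescopes:

$$y=\frac{1}{Kd}\sum_kv_k=\phi-\frac{1}{Kd}\Big(\sum_km_k^++e_K+d\sum_{k<K}e_k\Big).$$

The floor is therefore

$$F_{\rm tap}=\frac{s\tau+D_K}{4K^2\sin^2(\pi f\tau/K)}+\frac1{K^2}\sum_{k<K}D_k.\tag{5}$$

The first blind frequency has moved from $1/\tau$ to $K/\tau$. The fiber noise has dropped by the factor

$$\frac{K^2\sin^2(\pi f\tau/K)}{\sin^2\pi f\tau}\ \xrightarrow{\ K\to\infty\ }\ \frac{(\pi f\tau)^2}{\sin^2\pi f\tau}.\tag{6}$$

For a fair comparison we hold the laser power fixed. A balanced heterodyne receiver with signal flux $N_s$ and reference flux $N_r$ has shot noise $1/N_s+1/N_r$. Optimizing the split gives $D=(1+e^{\gamma\tau/2})^2/N$ for the single line. Sharing the power equally among $K$ channels gives $D_k\le KD$, and hence

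$$F_{\rm tap}\le\frac{s\tau+KD}{4K^2\sin^2(\pi f\tau/K)}+\Big(1-\frac1K\Big)D.\tag{7}$$

The factor $K$ in the numerator can be traded against the last term. Giving half the power to the final tap replaces both readout terms by at most $2D$. By contrast, $K$ separate short interferometers would have $K^2D$ in the numerator. The series arrangement thus combines the bandwidth of a short line with nearly the low-frequency sensitivity of a long one.

The third analyzer serves to show that our lower bound is sharp. Close each section into a resonant, critically coupled ring, and feed it the field $E=\sqrt{N/K}\,e^{i\phi}$. With $\rho=e^{-\gamma\tau/2K}$ and $\kappa^2=1-\rho^2$, the coupler equations are

$$a=\kappa E+\rho b,\qquad E_{\rm out}=\rho E-\kappa b .$$

In the steady state $a=E/\kappa$, $b=\rho E/\kappa$, and the output is dark. To first order the phases obey $\theta_a=\kappa^2\phi+\rho^2\theta_b$ and $\theta_b=q\theta_a+m_k^+$. It follows that

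$$E_{\rm out}=i\rho\sqrt{N/K}\,(\phi-\theta_b)=i\rho\sqrt{N/K}\ \frac{d\,\phi-m_k^+}{1-\rho^2q}.$$

Homodyne detection measures this quadrature with shot noise of PSD $1/2$. In the small-signal limit the local oscillators need a negligible share of the power. We average the $K$ calibrated outputs and use

$$|1-\rho^2q|^2/\rho^2=4\sinh^2(\gamma\tau/2K)+|d|^2$$

to obtain

$$F_{\rm ring}=\frac1{2N}+\frac{s\tau+2K^2\sinh^2(\gamma\tau/2K)/N}{4K^2\sin^2(\pi f\tau/K)}.\tag{8}$$

## V. Measurement limitations and tradeoffs

Consider now any analyzer allowed by section III A. Let the vector $\mathbf m$ of all $2K$ fiber phases be stationary and Gaussian. Its cross-spectral matrix $\Gamma(f)$ is arbitrary, provided it is invertible and continuous near $f$. Let $\mathbf d$ have the entries $1-e^{-i\Omega\tau_k}$, repeated for the two directions. We claim that

$$F\ \ge\ \Phi+\frac1{2N}\Big(1+\frac{\gamma^2}{\Omega^2}\Big),\qquad \Phi=\frac1{\mathbf d^\dagger\Gamma^{-1}\mathbf d}.\tag{9}$$

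The proof rests on the fact that a laser phase change can be exchanged for a phase change in every section.

*Step 1: reduction to parameter estimation.* Let $\phi=\epsilon g(t)$, where $g$ is real and rapidly decaying, with its spectrum in a narrow band around $\pm f$. Spectral quantities are evaluated in the limit of vanishing bandwidth. The estimator $\int yg\,dt/\int g^2dt$ of $\epsilon$ is unbiased and has variance $F/(2\int g^2dt)$. The Cramér–Rao inequality gives

$$F\ge\frac{2\int g^2dt}{I},\tag{10}$$

where $I$ is the Fisher information about $\epsilon$ in the full photodetection record. Electronic noise can only lower $I$.

*Step 2: moving the signal.* Choose real numbers with $c_1+c_2+c_3=1$, and multiply every field by $e^{-i\epsilon(c_2+c_3)g(t)}$. This leaves all count rates unchanged and commutes with the discrete optics. The laser phase becomes $\epsilon c_1g$. By Eq. (1), section $k$ acquires the extra phase $-\epsilon(c_2+c_3)[g(t)-g(t-\tau_k)]$.

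We absorb the part proportional to $c_2$ into the noise by defining

$$\tilde m_k^\pm=m_k^\pm-\epsilon c_2[g(t)-g(t-\tau_k)].$$

The part proportional to $c_3$ is reproduced exactly by the propagation law

$$(\partial_t+\partial_z)E=-\tfrac{\gamma}{2}E-i\epsilon c_3\dot g\,E,\tag{11}$$

followed by the phase $\tilde m_k^\pm$ at the exit of the section.

Revealing $\tilde{\mathbf m}$ to the observer cannot reduce the information. Hence $I\le I_m+I_c$, where $I_m$ is the information in $\tilde{\mathbf m}$ and $I_c$ is the mean information in the counts given $\tilde{\mathbf m}$.

*Step 3: the fiber term.* The process $\tilde{\mathbf m}$ is Gaussian, with two-sided spectral matrix $\Gamma/2$ and a mean whose Fourier transform is $-\epsilon c_2\hat g\,\mathbf d$. Therefore

$$I_m=c_2^2\int_{-\infty}^{\infty}|\hat g|^2\,\mathbf d^\dagger(\Gamma/2)^{-1}\mathbf d\ df'=\frac{2c_2^2}{\Phi}\int g^2dt.$$

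*Step 4: the optical term.* Fix $\tilde{\mathbf m}$ and the past counts, and thereby any feedback settings. The light is then coherent, and detector $j$ counts at the rate $\lambda_j=|E_j|^2$. Write $X=\partial E/\partial\epsilon$. The Fisher information of a point process [22] is

$$I_c=\Big\langle\sum_j\int\frac{(\partial_\epsilon\lambda_j)^2}{\lambda_j}dt\Big\rangle\le4\Big\langle\sum_j\int|X_j|^2dt\Big\rangle.$$

Let $\|\cdot\|^2$ denote the integral of the squared modulus over all sections, directions and polarizations. Passivity gives $\frac{d}{dt}\|E\|^2\le N-\gamma\|E\|^2$. Starting from empty fiber, the stored photon number thus obeys $\|E\|^2\le N/\gamma$ at all times.

The field $X$ passes through the same passive optics. It has input flux $Nc_1^2g^2$ and, by Eq. (11), the distributed source $-ic_3\dot gE$. Consequently

$$\frac{d}{dt}\|X\|^2+\sum_j|X_j|^2\le Nc_1^2g^2-\gamma\|X\|^2+2|c_3\dot g|\,\|X\|\,\|E\|\le Nc_1^2g^2+\frac{Nc_3^2\dot g^2}{\gamma^2}.$$

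The last step maximizes over $\|X\|$. Integrating from $X=0$ and using $\int\dot g^2dt=\Omega^2\int g^2dt$ gives

$$I_c\le4N\Big(c_1^2+\frac{c_3^2\Omega^2}{\gamma^2}\Big)\int g^2dt .$$

*Step 5: optimization.* Together these estimates give

$$\frac1F\le2Nc_1^2+\frac{c_2^2}{\Phi}+\frac{2N\Omega^2}{\gamma^2}c_3^2.\tag{12}$$

Choosing $(c_1,c_2,c_3)$ proportional to $(1/2N,\ \Phi,\ \gamma^2/2N\Omega^2)$ proves Eq. (9).

For thermal noise we can evaluate $\Phi$. With $x_k=\Omega\tau_k$, Eq. (2) shows that $\Gamma$ consists of $2\times2$ blocks, with diagonal entries $s\tau_k$ and off-diagonal entries $s\tau_k\sin x_k/x_k$. The vector $(1,1)$ is an eigenvector of each block, so

$$\frac1\Phi=\frac{4\Omega}{s}\sum_ku(x_k),\qquad u(x)=\frac{1-\cos x}{x+\sin x}.\tag{13}$$

The derivative $u'(x)=x\sin x/(x+\sin x)^2$ never exceeds $1/4$, so $u(x)\le x/4$. The maxima of $u$ lie at odd multiples of $\pi$, where $u=2/x$, so also $u(x)\le2/\pi$. Hence

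$$f^2\Phi\ \ge\ \max\Big\{\frac{s}{4\pi^2\tau},\ \frac{sf}{16K}\Big\}.\tag{14}$$

The second entry is independent of length. At frequency $f$, one section is never worth more than a delay $4/\pi^2f$, whatever optics surround it. The fiber noise of any one- or two-section analyzer therefore exceeds the first entry by at least the factor $\pi^2f\tau/8$.

As $K\to\infty$, Eq. (8) converges to the bound given by Eq. (9) and the first entry of Eq. (14). The optimum over all analyzers is thus exactly

$$\inf f^2F=\frac{s(f)}{4\pi^2\tau}+\frac{f^2+(\gamma/2\pi)^2}{2N},\tag{15}$$

and one family of devices approaches it uniformly on any bounded frequency band.

### A. (Post-)processing parameters

Averaging does not alter the ranking of analyzers. Suppose the channels provide $M$ independent Gaussian Fourier vectors with covariance $R=S\,\mathbf d\mathbf d^\dagger+\Sigma$, where $\mathbf d$ is now the laser response of the recorded channels. The best linear combination has floor $F=1/\mathbf d^\dagger\Sigma^{-1}\mathbf d$. The Sherman–Morrison formula gives

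$$1/\mathbf d^\dagger R^{-1}\mathbf d=S+F.\tag{16}$$

The Fisher information about $S$ is $M(\mathbf d^\dagger R^{-1}\mathbf d)^2$. No unbiased estimator, cross-correlation included, therefore has a standard deviation below $(S+F)/\sqrt M$. When $S\ll F$, a tenfold lower floor saves a factor of one hundred in time. Dark-port photon counting gives non-Gaussian records and can do better against shot noise [23]. It cannot evade the fiber noise, since by step 2 with $c_2=1$ every record depends on $\phi$ and $\mathbf m$ only through $\mathbf m-\mathbf d\phi$.

We now add acoustic noise to the channels $v_k$. Let $r$ sources, independent of the laser, couple through an unknown $K\times r$ matrix $A(f)$ that includes their strengths. Then $\Sigma=\Sigma_0+AA^\dagger$, where $\Sigma_0$ describes thermal and readout noise and has floor $F_0$.

Pass to coordinates in which $\Sigma_0$ is the identity. Let $\vartheta$ be the angle between $\mathbf d$ and the range of $A$, and let $\Pi$ project onto the orthogonal complement of that range. The weights $\mathbf w=\Pi\mathbf d/|\Pi\mathbf d|^2$ satisfy $\mathbf w^\dagger\mathbf d=1$ and $\mathbf w^\dagger A=0$. Hence

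$$F\le F_0/\sin^2\vartheta\tag{17}$$

*however strong the sources are.* For $K\ge r+1$, almost every $A$ has $\vartheta>0$. For one source and equal sections dominated by thermal noise, the penalty is $1+|\bar A|^2/\mathrm{Var}(A)$, with mean and variance taken over the sections. If half the sections have twice the pickup of the rest, the floor is at most ten times the thermal floor.

The matrix $A$ need not be measured. For the sample covariance $\hat R$ of $M\ge K$ Gaussian vectors, the ratio $M\,\mathbf d^\dagger R^{-1}\mathbf d/\mathbf d^\dagger\hat R^{-1}\mathbf d$ is gamma distributed with shape $M-K+1$ and unit scale [20]. By Eq. (16), $M/[(M-K+1)\,\mathbf d^\dagger\hat R^{-1}\mathbf d]$ is then an unbiased estimate of $S+F$.

The remaining offset $F$ can be removed too. Divide $2r+2$ sections into two consecutive groups $P$ and $Q$ of size $r+1$. Read the middle tap with two receivers, one for each group. For $i=P,Q$ we then have

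$$\mathbf v_i=\mathbf d_i\phi+A_i\boldsymbol\xi+\boldsymbol\eta_i .$$

Here $\boldsymbol\xi$ has unit covariance, and $\phi$, $\boldsymbol\xi$, $\boldsymbol\eta_P$ and $\boldsymbol\eta_Q$ are independent and Gaussian. The covariances of the $\boldsymbol\eta_i$ are unknown and positive definite. Assume that the square matrices $H_i=[\mathbf d_i,A_i]$ are invertible, as they are for almost all couplings when $\mathbf d_i\ne0$. From the sample average $\hat C$ of $\mathbf v_P\mathbf v_Q^\dagger$, form

$$\hat S=\mathrm{Re}\,\frac1{\mathbf d_Q^\dagger\hat C^{-1}\mathbf d_P}.\tag{18}$$

This requires only the delays and $r$. For $r=0$ it is ordinary cross-correlation.

To analyze it, put $Z=H_P^{-1}\hat CH_Q^{-\dagger}$, whose mean is $\mathrm{diag}(S,1,\dots,1)$. Label the first index $0$ and the remaining block $a$. Since $H_i^{-1}\mathbf d_i$ is the first unit vector,

$$\frac1{\mathbf d_Q^\dagger\hat C^{-1}\mathbf d_P}=\frac1{(Z^{-1})_{00}}=Z_{00}-Z_{0a}Z_{aa}^{-1}Z_{a0}.$$

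The off-diagonal blocks are of order $M^{-1/2}$ in probability, and $Z_{aa}$ tends to the identity. The last term is therefore of order $1/M$.

The entry $Z_{00}$ is the cross-spectrum of the first components of $H_P^{-1}\mathbf v_P$ and $H_Q^{-1}\mathbf v_Q$. Each equals $\phi$ plus noise that is free of $\boldsymbol\xi$. These two noises are independent, with PSDs $F_P$ and $F_Q$ that do not depend on the source strengths. Thus $\hat S\to S$, and the central limit theorem gives the asymptotic variance

$$\frac{(S+F_P)(S+F_Q)+S^2}{2M}.\tag{19}$$

Neither acoustic, thermal nor readout noise leaves a systematic floor.

Smaller groups cannot achieve this within the model. If $P$ has at most $r$ channels, then generically $\mathbf d_P=A_P\boldsymbol\zeta$ for some $\boldsymbol\zeta$. The replacements $S\to S-\Delta$ and $A_Q\to A_Q+\Delta\,\mathbf d_Q\boldsymbol\zeta^\dagger$ leave the cross-covariance $S\,\mathbf d_P\mathbf d_Q^\dagger+A_PA_Q^\dagger$ unchanged. For small $\Delta$, the changes within each group can be absorbed into the covariances of the $\boldsymbol\eta_i$. Different values of $S$ then produce identically distributed data.

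### B. Apparatus parameters

The number of sections is set by the highest frequency of interest. For $K\ge2f\tau$ we have $K\sin(\pi f\tau/K)\ge2f\tau$. The fiber term of Eq. (5) is then within a factor $\pi^2/4$ of that in Eq. (15). By Eq. (14), no analyzer achieves this with $K<f\tau$. Eleven sections suffice to cover 1 MHz with the fiber of Ref. [2].

The cost is one receiver and one digitizer channel per tap. If the digitizer dominates, each $D_k$ keeps its single-line value. The optimal combination is then never worse than Eq. (3), because the last channel is the original interferometer. Detector dark noise is less forgiving, since its contribution grows as the inverse square of the power per receiver. Coupler losses and noise in the tap leads also add to $D_k$. We have omitted AOM drive noise and intensity noise, which were negligible in Ref. [2], as well as common clock jitter.

Acoustic rejection requires nonuniform pickup. If $\mathbf d$ lies in the range of $A$, step 2 shows that the disturbance is indistinguishable from laser noise. This is always so for a single forward pass, in agreement with the remark on noise cancellation in Ref. [2]. It is therefore useful to mount the sections *differently*, for example with different orientations or shielding. The number $r$ of significant sources at each frequency depends on the laboratory and must be measured.

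The ring bank is harder to build than the tapped line. It needs $K$ locks and low-loss couplers, and stimulated Brillouin scattering may limit its power.

## VI. Discussion & conclusion

Table I evaluates the formulas for the delay of Ref. [2], $1/\tau=184$ kHz, with 6 mW at 729 nm. We assume 4 dB of fiber loss and shot-noise-limited readout. This gives $N=2.2\times10^{16}\,\mathrm{s^{-1}}$ and $D=3.0\times10^{-16}\,\mathrm{rad^2/Hz}$. For the thermal noise we assume

$$s\tau=10^{-12}\ln\!\big[1+(100\ \mathrm{kHz}/f)^2\big]\ \mathrm{rad^2/Hz},$$

a rounded form of Wanser's spectrum [9] for 1 km of silica fiber at this wavelength. Apart from the blind frequency of 184 kHz, the listed frequencies are those most favorable to the single line.

**Table I.** Calculated frequency noise floors $f^2F$ in units of $10^{-4}\,\mathrm{Hz^2/Hz}$, for equal fiber length and laser power.

| $f$ (kHz) | Single line, Eq. (3) | Lower bound for $K\le2$, Eqs. (9), (14) | Tapped line, $K=16$, Eq. (7) | Rings, $K=16$, Eq. (8) | Optimum, Eq. (15) |
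|---|---|---|---|---|---|
| 92 | 17 | 6.7 | 6.8 | 6.7 | 6.7 |
| 184 | ∞ | 2.7 | 2.4 | 2.3 | 2.2 |
| 276 | 24 | 2.0 | 1.3 | 1.1 | 1.1 |
| 460 | 25 | 1.3 | 1.1 | 0.48 | 0.44 |
| 1012 | 26 | 0.80 | 3.1 | 0.36 | 0.32 |

At 460 kHz the tapped line is 23 times below the single line. At 184, 276 and 460 kHz it is also below the bound for every two-section analyzer, even an ideal one. Near 1 MHz it becomes limited by heterodyne shot noise. The ring bank stays within 15% of the optimum at all listed frequencies.

These values are predictions, and we have not built the instrument. The tapped-line column requires receiver noise below about $10\,\mathrm{pW/\sqrt{Hz}}$ and correspondingly quiet digitizers, which the electronics of Ref. [2] do not provide. The removal of blind frequencies and the acoustic rejection hold at any readout noise, and the gain in Eq. (6) does not depend on the assumed thermal spectrum.

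In this work we have shown that the blind frequencies and most of the high-frequency fiber noise of delay-line analyzers result from accessing the fiber only at its ends. The same is true of their sensitivity to a limited number of nonuniformly coupled acoustic sources. A tapped line removes these limitations with the same kinds of stock components. For a given fiber and laser power, no passive analyzer can go below Eq. (15).

## Data availability statement

No experimental or simulated data were generated. Table I follows directly from the stated equations.
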